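\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Lip}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof for the planar Schr\"odinger--Poisson system]
{A short proof of well-posedness and WKB approximation for the
Schr\"odinger--Poisson system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

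\begin{abstract}
We give short proofs of Masaki's two theorems on the planar
Schr\"odinger--Poisson system with non-neutral Sobolev data.
The potential grows at infinity, but by the continuity equation it differs
from its initial value by a bounded function. The growing part can therefore
be placed in the linear operator, and one contraction argument gives
well-posedness in $H^s$, for all $s\ge1$ and globally in time.
The WKB expansion is obtained as Taylor's formula in the semiclassical
parameter.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{SP}\tag{SP}
 i\pd_tu+\tfrac12\Delta u=\lambda P[|u|^2]\,u,\qquad u(0)=u_0,
\end{equation}
for $(t,x)\in\R\times\R^2$, and with its semiclassical form
\begin{equation}\label{SPe}\tag{$\mathrm{SP}^\eps$}
 i\eps\pd_tu^\eps+\tfrac{\eps^2}2\Delta u^\eps
 =\lambda P[|u^\eps|^2]\,u^\eps,\qquad u^\eps(0)=A^\eps e^{i\Phi/\eps}.
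\end{equation}
Here $\lambda\in\R$, $0<\eps\le1$, and
\begin{equation}\label{P}
 P[f](x)=-\frac1{2\pi}\int_{\R^2}\log\frac{|x-y|}{|y|}\,f(y)\,dy
\end{equation}
solves $-\Delta P=f$ with $P(0)=0$.

The potential $P[|u|^2]$ grows like $\log|x|$, so the nonlinearity does not
map $H^s$ into $L^2$. Early work avoided this by means of a neutralizing
background \cite{AN,Zh}. Masaki \cite{M1} introduced \eqref{P} and proved,
without neutrality, a local well-posedness theorem in $H^s$, $s>2$, and a
WKB approximation theorem. He derives both from Grenier's quasilinear system
\cite{Gr} for an amplitude $a$ and a phase $\phi$. For the first theorem,
one must solve this system in fractional spaces, prove boundedness and
continuity of $ae^{i\phi}$ in $H^s$, and solve a Hamilton--Jacobi equation
to get uniqueness. For the second, one expands $(a,\phi)$ to twice the
required order and proves weighted bounds on the coefficients by induction.

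Later, Masaki \cite{M2} moved a multiple of $\log\jb x$ into the linear
operator and obtained a perturbative theory; see also \cite{M3}.
The remainder is then controlled by $\int\log\jb y\,|u|^2dy$, so that method
does not apply to general Sobolev data.

We borrow the idea of a linear potential from \cite{M2}, but we use the
potential generated by the initial density itself.
Write $-\frac1{2\pi}\log|x|=g+h$, where
\[
 g(x)=-\frac1{2\pi}\log\jb x,\qquad h(x)=\frac1{4\pi}\log(1+|x|^{-2}).
\]
Both functions are even, $h\in L^2$, and all derivatives of $g$ of positive
order are bounded. Accordingly,
\begin{equation}\label{split}
 \begin{gathered}
 P[f]=V[f]+h*f-(h*f)(0),\\
 V[f](x):=\int\big(g(x-y)-g(y)\big)f(y)\,dy .
 \end{gathered}
\end{equation}
Only $V$ grows. The continuity equation
$\pd_t|u|^2=-\dv\Im(\bar u\nabla u)$ shows that $\pd_tV[|u|^2]$ involves
$\nabla g$ rather than $g$, and is therefore bounded.
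Thus \eqref{SP} is a cubic perturbation, bounded on $H^s$, of the linear
equation with potential $\lambda V[|u_0|^2]$. No phase, weight or Strichartz
estimate is needed. Expressing the rate of change of the field through the
current is classical in plasma physics (Amp\`ere's law), but we have not
seen it used in this way for \eqref{SP}.

For the WKB approximation we keep Grenier's system, which we solve by the
standard mollifier method as in \cite{AC}. We do not construct the terms of
the expansion. Instead we show that $u^\eps e^{-i\phi_0/\eps}$ is a
$C^{N-1}$ function of $\eps\in[0,1]$, by one interpolation inequality on
dyadic annuli.

\smallbreak
We fix some notation. All function spaces are over $\R^2$ unless indicated.
We put $\jb x=(1+|x|^2)^{1/2}$ and $\ell(x)=1+\log\jb x$. The Zhidkov space
$X^s$ has norm $\norm f_{L^\infty}+\norm{\nabla f}_{H^{s-1}}$.
The letter $I$ denotes a time interval containing $0$, and a \emph{solution}
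on $I$ is a function in $C(I;H^1)$ satisfying the equation in distributions.
Recall that a function with bounded derivatives of orders
$0,\dots,\lceil s\rceil$ is a multiplier of $H^s$, by the Leibniz rule and
interpolation.

\subsection{Main result 1}

\begin{theorem}\label{thm1}
Let $s\ge1$ and $u_0\in H^s$. Then \eqref{SP} has a solution
$u\in C(\R;H^s)\cap C^1(\R;H^{s-2}_{\mathrm{loc}})$, and it is the only
solution in $C(I;H^1)$ on any interval $I\ni0$. It satisfies
\begin{equation}\label{apriori}
 \norm{u(t)}_{L^2}=\norm{u_0}_{L^2},\qquad
 \norm{\nabla u(t)}_{L^2}\le
 e^{|\lambda t|\,\norm{u_0}_{L^2}^2/\pi}\norm{\nabla u_0}_{L^2}.
\end{equation}
For every $T>0$, the map $u_0\mapsto u$ is continuous from $H^s$ to
$C([-T,T];H^s)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{M1}, where $s>2$, the existence time
depends on $\norm{u_0}_{H^{s-1}}$, and the continuity in the data is
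with values in $H^{s-1}$.
\end{remark}

\subsection{Main result 2}

\begin{assumption}\label{asm}
Let $N\ge1$ be an integer and let $s\ge2N+4$.
\begin{itemize}
\item The family $(A^\eps)_{0<\eps\le1}$ is bounded in $H^s$, and
$A^\eps=\sum_{j=0}^N\eps^jA_j+o(\eps^N)$ in $H^s$. For some
$\alpha\in(0,1]$, we have $\int|x|^\alpha|A_j|^2dx<\infty$ for $0\le j\le N$.
\item $\Phi\in C^1(\R^2;\R)$ and $\nabla\Phi\in X^{s+1}$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm2}
Under Assumption \ref{asm}, \eqref{SPe} has a unique solution
$u^\eps\in C(\R;H^s)\cap C^1(\R;H^{s-2}_{\mathrm{loc}})$.
There are $T>0$, a real $\phi_0\in C([0,T]\times\R^2)$ and
$\beta_0,\dots,\beta_{N-1}\in C([0,T];L^2)$, all independent of $\eps$,
such that, as $\eps\to0$,
\begin{equation}\label{WKB}
 u^\eps=e^{i\phi_0/\eps}\Big(\sum_{j=0}^{N-1}\eps^j\beta_j
 +o(\eps^{N-1})\Big)\quad\text{in }L^\infty([0,T];L^2).
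\end{equation}
\end{theorem}

\begin{remark}
This contains the second main theorem of \cite{M1}, which assumes in
addition that $s>4N+3$, that $A^\eps$ has an expansion to order $2N$, and
that $\nabla\Phi\in L^p$ for some $p\in(2,\infty)$.
\end{remark}

Section \ref{sec:pre} contains three lemmas, from which Theorem \ref{thm1}
follows in Section \ref{sec:1}. Theorem \ref{thm2} is proved in Section
\ref{sec:2}. Some elementary bounds on $P$ are collected in Appendix
\ref{app}. No result of \cite{M1,M2,M3} is used.

\section{Preliminary results}\label{sec:pre}

For $u_1,u_2\in C(I;H^1)$ we set
\begin{gather*}
 q(t)=h*\Re(\bar u_1u_2)(t)
 -\int_0^t\sum_{j=1}^2\pd_jg*\Im(\bar u_1\pd_ju_2)(\tau)\,d\tau,\\
 Q[u_1,u_2](t,x)=q(t,x)-q(t,0).
\end{gather*}
The function $Q[u_1,u_2]$ is real, continuous, and bounded in $x$.
It is $\R$-bilinear in $(u_1,u_2)$. The proof of Theorem \ref{thm1} rests on
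the identity \eqref{key} below.

\begin{lemma}\label{lem:key}
Let $u\in C(I;H^1)$ solve $i\pd_tu+\frac12\Delta u=\mathcal Vu$ for some real
continuous function $\mathcal V(t,x)$. If $\psi$ is real and smooth, with
$\psi,\nabla\psi\in L^\infty$, then
\begin{equation}\label{mass}
 \int\psi|u(t)|^2dx=\int\psi|u(0)|^2dx
 +\int_0^t\!\!\int\nabla\psi\cdot\Im(\bar u\nabla u)\,dx\,d\tau .
\end{equation}
In particular, the mass is conserved and
\begin{equation}\label{key}
 P[|u(t)|^2]=V[|u(0)|^2]+Q[u,u](t).
\end{equation}
\end{lemma}

\begin{proof}
We have $u\in C(I;H^1)\cap C^1(I;H^{-1}_{\mathrm{loc}})$. For
$\psi\in C_0^\infty$, pair the equation with $\psi u$ and take imaginary
parts to get \eqref{mass}. In general, replace $\psi$ by
$\psi\chi(\cdot/R)$, where $\chi\in C_0^\infty$ and $\chi(0)=1$, and let
$R\to\infty$; this is allowed because $|u|^2$ and $\bar u\nabla u$ belong to
$C(I;L^1)$. The choice $\psi=1$ gives the conservation of mass.

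Now fix $x$ and take $\psi(y)=g(x-y)-g(y)$. Then
$|\psi|\le|x|\,\norm{\nabla g}_{L^\infty}$ and
$\nabla\psi(y)=-(\nabla g)(x-y)+(\nabla g)(0-y)$.
Hence \eqref{mass} and \eqref{split} give \eqref{key}.
\end{proof}

We turn to the linear equation, and use two textbook facts.
\begin{itemize}
\item (Faris--Lavine; \cite[Theorem X.38 and its corollary]{RS}.)
If $\mathcal V\in L^2_{\mathrm{loc}}$ is real and
$\mathcal V\ge-C\jb x^2$, then $-\frac12\Delta+\mathcal V$ is essentially
self-adjoint on $C_0^\infty$.
\item (Trotter--Kato; \cite[Theorem III.4.8]{EN}.)
If self-adjoint operators $H_n,H$ have a common core on which $H_n\to H$
strongly, then $e^{-itH_n}\to e^{-itH}$ strongly, uniformly for bounded $t$.
\end{itemize}
For real $f\in L^1$, the first fact and \eqref{V} show that
$H_f=-\frac12\Delta+\lambda V[f]$ is self-adjoint with core $C_0^\infty$.
Put $S_f(t)=e^{-itH_f}$.

\begin{lemma}\label{lem:lin}
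Let $f\in L^1$ be real and let $s\ge0$.
\begin{enumerate}
\item For $w,F\in C(I;L^2)$, the equation
$i\pd_tw+\frac12\Delta w=\lambda V[f]w+F$ holds in distributions if and
only if
\[
 w(t)=S_f(t)w(0)-i\int_0^tS_f(t-\tau)F(\tau)\,d\tau.
\]
In that case $\frac d{dt}\norm w_{L^2}^2=2\Im\int F\bar w\,dx$.
\item $S_f$ is a strongly continuous group on $H^s$. For $|t|\le1$, its norm
is bounded in terms of $s$, $\lambda$ and an upper bound for
$\norm f_{L^1}$.
\item If $f_n\to f$ in $L^1$, then $S_{f_n}(t)\varphi\to S_f(t)\varphi$ in
$H^s$, uniformly for $|t|\le1$ and for $\varphi$ in a compact subset of $H^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both formulations are equivalent to the identity
\[
 i\tfrac d{dt}(w,\varphi)_{L^2}=(w,H_f\varphi)_{L^2}+(F,\varphi)_{L^2}
 \quad\text{for all }\varphi\in D(H_f).
\]
For the first, this is because $C_0^\infty$ is a core. For the second,
differentiate $(w(t),S_f(t)\varphi)_{L^2}$. The last claim follows from
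$\frac d{dt}S_f(-t)w=-iS_f(-t)F$.

(2) Let $\varphi\in H^1$ and $w=S_f(t)\varphi$, and let $D_r$ be the
difference quotient with step $r$ in the direction $e_j$. Then $D_rw$ solves
the equation in (1) with $F=\lambda(D_rV[f])\,w(\cdot+re_j)$.
Letting $r\to0$, we obtain the commutator formula (cf.\ \cite{M2})
\[
 \pd_jS_f(t)\varphi=S_f(t)\pd_j\varphi
 -i\lambda\int_0^tS_f(t-\tau)(\pd_jV[f])S_f(\tau)\varphi\,d\tau .
\]
By \eqref{V}, $\pd_jV[f]$ is a multiplier of every $H^k$.
So the claim follows for integer $s$ by induction, and for all $s$ by
interpolation and density.

(3) By \eqref{V}, $V[f_n]\to V[f]$ locally uniformly, so the Trotter--Kato
theorem gives convergence in $L^2$. If $\varphi\in H^{s+1}$, interpolation
with the bound (2) in $H^{s+1}$ gives convergence in $H^s$. The uniform bound
(2) in $H^s$ extends this to compact subsets of $H^s$.
\end{proof}

Finally we estimate the nonlinear term. Write
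$|u|_s=\sup_{t\in I}\norm{u(t)}_{H^s}$.

\begin{lemma}\label{lem:tri}
Let $s\ge1$, let $I\subset[-1,1]$ be compact, and let
$u_1,u_2,u_3\in C(I;H^s)$. Then $Q[u_1,u_2]u_3\in C(I;H^s)$ and
\[
 \big|Q[u_1,u_2]u_3\big|_s\le C_s\sum_{j=1}^3|u_j|_s\prod_{k\ne j}|u_k|_1 .
\]
\end{lemma}

\begin{proof}
The time integral in $q$ and each of its $x$-derivatives are bounded by
$C|u_1|_1|u_2|_1$. So is $q(t,0)$, because $h\in L^2$ and $H^1\subset L^4$.
These terms are therefore multipliers of $H^s$.

Since conjugation preserves the norms, it remains to estimate
$(h*(u_1u_2))u_3$ at a fixed time. Its Fourier transform is a constant
multiple of $\big(\hat h\,(\hat u_1*\hat u_2)\big)*\hat u_3$.
The inequalities of Young and H\"older give
\[
 \norm{(|\hat h|\,(f_1*f_2))*f_3}_{L^2}
 \le\norm{\hat h}_{L^2}\norm{f_j}_{L^2}\prod_{k\ne j}\norm{f_k}_{L^{4/3}},
 \qquad j=1,2,3.
\]
We conclude by using $\jb{\xi_1+\xi_2+\xi_3}^s\le C\sum_j\jb{\xi_j}^s$ and
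$\norm{\hat u}_{L^{4/3}}\le C\norm u_{H^1}$, the latter because
$\jb\xi^{-1}\in L^4$. Continuity in time follows from the same bounds.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

Put $V=V[|u_0|^2]$ and $S=S_{|u_0|^2}$. A function $u\in C(I;H^1)$ with
$u(0)=u_0$ solves \eqref{SP} if and only if it solves
\begin{equation}\label{red}
 i\pd_tu+\tfrac12\Delta u=\lambda Vu+\lambda Q[u,u]u .
\end{equation}
Indeed, both equations have a real continuous potential. So Lemma
\ref{lem:key} applies to a solution of either one, and shows that the two
potentials agree. By Lemma \ref{lem:lin}(1), the solutions of \eqref{SP} are
thus exactly the fixed points of
\[
 \Psi u(t)=S(t)u_0-i\lambda\int_0^tS(t-\tau)\big(Q[u,u]u\big)(\tau)\,d\tau .
\]

\subsection{Existence}
Let $\rho>0$ satisfy $\norm{u_0}_{H^1}\le\rho$, and choose $\mu\in(0,1]$ with
$\mu\norm{u_0}_{H^s}\le\rho$. For $T\le1$, equip $C([-T,T];H^s)$ with the norm
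$|u|_*=|u|_1+\mu|u|_s$. Lemmas \ref{lem:lin}(2) and \ref{lem:tri} give
\begin{equation}\label{contr}
 |\Psi u|_*\le K\rho+KT|u|_*^3,\qquad
 |\Psi u-\Psi u'|_*\le KT(|u|_*+|u'|_*)^2|u-u'|_* .
\end{equation}
Here $K$ depends on $s,\lambda,\rho$, but not on $\mu$, since each product in
Lemma \ref{lem:tri} has only one $H^s$ factor. Hence, for some
$T=T(s,\lambda,\rho)>0$, $\Psi$ is a $\frac12$-contraction of the ball
$|u|_*\le2K\rho$ into itself. Its fixed point solves \eqref{SP}, and belongs to
$C^1([-T,T];H^{s-2}_{\mathrm{loc}})$ by \eqref{red}.

The mass is conserved by Lemma \ref{lem:key}. Next, write $P=P[|u|^2]$ and
$Q=Q[u,u]=P-V$. The function $w=\pd_ju$ solves the equation of Lemma
\ref{lem:lin}(1) with the continuous $L^2$-valued source
\[
 F=\lambda(\pd_jV)u+\lambda\pd_j(Qu)=\lambda Qw+\lambda(\pd_jP)u .
\]
Since $Q$ is real, \eqref{hardy} yields
\[
 \Big|\frac d{dt}\norm{\nabla u}_{L^2}^2\Big|
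 \le2|\lambda|\,\norm{\nabla P}_{L^\infty}\norm u_{L^2}\norm{\nabla u}_{L^2}
 \le\frac{2|\lambda|}\pi\norm{u_0}_{L^2}^2\norm{\nabla u}_{L^2}^2 .
\]
This proves \eqref{apriori}. The equation \eqref{SP} is autonomous, and $T$
depends on the data only through the $H^1$ bound $\rho$. Therefore finitely
many steps of equal length cover any bounded time interval, and the solution
is global.

\subsection{Uniqueness}
Let $u,u'\in C(I;H^1)$ be solutions which agree at a time $t_0$.
After a translation, $t_0=0$, and both are fixed points of the same map
$\Psi$. The second inequality in \eqref{contr}, with $s=1$ and on
$I\cap[-T,T]$ for small $T$, shows that they agree near $t_0$.
So $\{t:u(t)=u'(t)\}$ is open and closed in $I$.

\subsection{Continuity}
Let $u_{0,n}\to u_0$ in $H^s$. Choose $\rho$, $\mu$ and $T$ common to all
these data, and let $\Psi_n$ and $u_n$ be the corresponding maps and fixed
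points. Then
\[
 |u_n-u|_*\le\tfrac12|u_n-u|_*+|\Psi_nu-\Psi u|_* .
\]
The last term tends to $0$ by Lemma \ref{lem:lin}(2) and (3), because
$|u_{0,n}|^2\to|u_0|^2$ in $L^1$ and $Q[u,u]u$ has compact range in $H^s$.
As \eqref{apriori} is uniform in $n$, finitely many repetitions give
convergence on any bounded interval. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:2}

The derivatives of $\Phi$ of orders $1,\dots,\lceil s\rceil$ are bounded,
so $A^\eps e^{i\Phi/\eps}\in H^s$. Moreover, $u^\eps$ solves \eqref{SPe} if
and only if $u^\eps(t/\eps,x)$ solves \eqref{SP} with $\lambda/\eps^2$ in
place of $\lambda$. Existence and uniqueness thus follow from Theorem
\ref{thm1}, and only \eqref{WKB} remains.

For a Banach space $E$ and $n\ge1$, let $\Lip^n(E)$ be the space of
$f\in C^{n-1}([0,1];E)$ with $f^{(n-1)}$ Lipschitz. We shall use the
Landau--Kolmogorov inequality
\begin{equation}\label{LK}
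 \norm f_{C^{n-1}}\le C_n\norm f_{C^0}^{1/n}\norm f_{\Lip^n}^{1-1/n}.
\end{equation}
To see it, let $0<r\le\frac12$. The Taylor polynomial of degree $n-1$ at any
point is bounded by $\norm f_{C^0}+r^n\norm f_{\Lip^n}$ on an adjacent
interval of length $r$. By Lagrange interpolation, the same quantity bounds
$r^j\norm{f^{(j)}}_{C^0}$ for $j<n$, up to a constant. Now take
$r=\frac12(\norm f_{C^0}/\norm f_{\Lip^n})^{1/n}$.
By \eqref{LK}, a uniform limit of a bounded sequence in $\Lip^n(E)$ belongs to
$\Lip^n(E)$.

\subsection{Grenier's system}
For an integer $k\ge2$, let $Z^k=H^k\times X^{k+1}$ be the space of pairs
$U=(a,v)$, with $a$ complex-valued and $v$ valued in $\R^2$, equipped with
the sum of the two norms. Put
\[
 LU=\big(\tfrac i2\Delta a,\,0\big),\qquad
 B(U,U')=v\cdot\nabla U'
 +\big(\tfrac12a\dv v',\ \lambda\nabla P[\Re(\bar aa')]\big).
\]
Grenier's system for the amplitude $a$ and the velocity $v$ is
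\begin{equation}\label{G}
 \pd_tU+B(U,U)=\eps LU,\qquad U(0)=U_0,
\end{equation}
where we now allow $\eps\in[0,1]$. For $\delta\in[0,1]$, let
$J=e^{\delta\Delta}$, which has norm at most $1$ on $Z^k$, and set
$B_\delta(U,U')=JB(U,JU')$ and $L_\delta=JLJ$.

\begin{lemma}\label{lem:en}
Let $k\ge2$. Uniformly in $\eps,\delta\in[0,1]$, we have
\begin{equation}\label{bil}
 \norm{B_\delta(U,U')}_{Z^k}\le C\norm U_{Z^k}\norm{U'}_{Z^{k+1}},\qquad
 \norm{L_\delta U}_{Z^k}\le C\norm U_{Z^{k+2}}.
\end{equation}
Let $U\in C([0,T];Z^k)$ and $W\in C^1([0,T];Z^k)$, and if $\delta=0$ assume
also that $W\in C([0,T];Z^{k+2})$. If
$\pd_tW+B_\delta(U,W)=\eps L_\delta W+F$, then
\begin{equation}\label{en}
 \norm{W(t)}_{Z^k}\le\norm{W(0)}_{Z^k}
 +C\int_0^t\big(\norm U_{Z^k}\norm W_{Z^k}+\norm F_{Z^k}\big)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
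$\norm{\pd^\gamma f\,\pd^{\gamma'}\!f'}_{L^2}\le C\norm f_{H^k}\norm{f'}_{H^k}$
whenever $|\gamma|+|\gamma'|\le k$. By the Leibniz rule, $H^k$ is an algebra
and $\norm{vf}_{H^k}\le C\norm v_{X^{k+1}}\norm f_{H^k}$.
With \eqref{Pb}, this proves \eqref{bil}. Likewise,
\begin{equation}\label{comm}
 |\Re(v\cdot\nabla f,f)_{H^k}|\le C\norm{\nabla v}_{H^k}\norm f_{H^k}^2 ,
\end{equation}
after an integration by parts in the terms where no derivative falls on $v$.

Write $W=(b,w)$, and let $\Theta$ be the integrand in \eqref{en}.
The product bounds and \eqref{Pb} show that
$\norm{\pd_tw}_{L^\infty}\le C\Theta$, and that both $f=b$ and $f=\nabla w$
satisfy
\[
 \pd_tf+J(v\cdot\nabla Jf)=i\kappa\Delta J^2f+r,
 \qquad\norm r_{H^k}\le C\Theta,
\]
with $\kappa=\eps/2$ and $\kappa=0$ respectively. On $H^k$, $J$ is symmetric
and $i\Delta J^2$ is skew-symmetric. So \eqref{comm}, applied to $Jf$, gives
$\frac d{dt}\norm f_{H^k}^2\le C\Theta\norm f_{H^k}$, and \eqref{en} follows.
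\end{proof}

\begin{proposition}\label{prop}
Let $m=2N+4$ and $R>0$. There are $T,C>0$ such that, for $\eps\in[0,1]$ and
$\norm{U_0}_{Z^m}\le R$, \eqref{G} has a solution $U\in C^1([0,T];Z^2)$ with
the following properties, where $Y=C([0,T];Z^2)$.
\begin{enumerate}
\item $\norm U_Y\le2R$, and $\norm{U-U'}_Y\le C\norm{U_0-U_0'}_{Z^2}$ for two
such solutions with the same $\eps$.
\item If $U_0$ is a polynomial in $\eps$ with coefficients in $Z^m$, then
$\eps\mapsto U$ belongs to $\Lip^{N+1}(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\delta>0$, the problem
\[
 \pd_tU_\delta+B_\delta(U_\delta,U_\delta)=\eps L_\delta U_\delta,
 \qquad U_\delta(0)=U_0,
\]
is an ordinary differential equation in $Z^m$, polynomial in
$(\eps,U_\delta)$. By \eqref{en} with $W=U=U_\delta$, its solution exists and
satisfies $\norm{U_\delta}_{Z^m}\le2R$ on an interval $[0,T]$ independent of
$\eps$ and $\delta$.

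Since $\norm{(1-J)W}_{Z^k}\le C\delta\norm W_{Z^{k+2}}$ and $m\ge6$,
$U_\delta$ solves \eqref{G} up to an error $O(\delta)$ in $Z^2$.
Hence $W=U_\delta-U'_{\delta'}$ satisfies
\[
 \pd_tW+B(U_\delta,W)=\eps LW-B(W,U'_{\delta'})+O(\delta+\delta')
 \quad\text{in }Z^2 .
\]
Lemma \ref{lem:en} for the unmollified operators and Gronwall's lemma give
\[
 \norm W_Y\le C(\norm{U_0-U_0'}_{Z^2}+\delta+\delta').
\]
Thus $U_\delta$ converges in $Y$ as $\delta\to0$, uniformly in $\eps$.
By interpolation it converges in $C([0,T];Z^4)$. The limit therefore solves
\eqref{G}, lies in $C^1([0,T];Z^2)$, and satisfies (1).

In case (2), $U_\delta$ is smooth in $\eps$, and
$U^{(j)}=\pd_\eps^jU_\delta$ solves, for $j\ge1$,
\begin{multline*}
 \pd_tU^{(j)}+B_\delta(U_\delta,U^{(j)})-\eps L_\delta U^{(j)}\\
 =jL_\delta U^{(j-1)}-\sum_{l=1}^j\binom jlB_\delta(U^{(l)},U^{(j-l)}).
\end{multline*}
Suppose that $U^{(l)}$ is bounded in $Z^{m-2l}$ for all $l<j$, where
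$j\le N+1$. By \eqref{bil}, the right side is then
$O(1+\norm{U^{(j)}}_{Z^{m-2j}})$ in $Z^{m-2j}$. So \eqref{en} and Gronwall's
lemma bound $U^{(j)}$ in $Z^{m-2j}$, uniformly in $t,\eps,\delta$.
By induction, $U_\delta$ is bounded in $\Lip^{N+1}(Y)$, and (2) follows.
\end{proof}

Given such a solution $U=(a,v)$ with $U_0=(A,\nabla\Phi)$, define
$\phi=\Phi+\Gamma(U,U)$, where
\[
 \Gamma(U,U')(t)=-\int_0^t\big(\tfrac12v\cdot v'
 +\lambda P[\Re(\bar aa')]\big)\,d\tau .
\]
By \eqref{Pb},
\begin{equation}\label{Gam}
 \ell^{-1}\Gamma:Y\times Y\to C_b([0,T]\times\R^2)
 \quad\text{is a bounded bilinear map.}
\end{equation}
The vorticity $\omega=\pd_1v_2-\pd_2v_1$ solves $\pd_t\omega+\dv(\omega v)=0$,
so $\frac d{dt}\norm\omega_{L^2}^2=-\int\omega^2\dv v\,dx$. As $\omega(0)=0$,
we get $\omega=0$. Hence $v\cdot\nabla v=\frac12\nabla|v|^2$, and \eqref{G}
gives $\nabla\phi=v$. Thus
\[
 \pd_ta+\nabla\phi\cdot\nabla a+\tfrac12a\Delta\phi=\tfrac{i\eps}2\Delta a,
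 \qquad \pd_t\phi+\tfrac12|\nabla\phi|^2+\lambda P[|a|^2]=0 .
\]
For $\eps>0$, it follows by substitution that $ae^{i\phi/\eps}$ solves
\eqref{SPe} with amplitude $A$. It belongs to $C([0,T];H^1)$ by dominated
convergence. By the uniqueness in Theorem \ref{thm1}, it is the solution
found above.

\subsection{Polynomial data}
Suppose first that $A^\eps=\sum_{j=0}^N\eps^jA_j$. For $\eps\in[0,1]$, let
$a^\eps,v^\eps,\phi^\eps$ be the functions just constructed, and let $\phi_0$
be the phase at $\eps=0$. By Proposition \ref{prop}(2) and \eqref{Gam}, the
map $\eps\mapsto\ell^{-1}(\phi^\eps-\Phi)$ is in $\Lip^{N+1}(C_b)$. Set
\[
 \theta^\eps=\int_0^1(\pd_\eps\phi)^{r\eps}\,dr,\qquad
 b^\eps=a^\eps e^{i\theta^\eps}.
\]
Then $\ell^{-1}\theta\in\Lip^N(C_b)$. For $\eps>0$ we have
$\theta^\eps=(\phi^\eps-\phi_0)/\eps$, that is,
$u^\eps=e^{i\phi_0/\eps}b^\eps$.

For $n\ge1$, let $\Omega_n=\{2^{n-1}\le\jb x<2^n\}$ and
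$E_n=C([0,T];L^2(\Omega_n))$. On $\Omega_n$ we have $\ell\le Cn$, and
$\theta$ is real. So each $\eps$-derivative or difference quotient of
$e^{i\theta}$ costs at most a factor $Cn$, and
\begin{equation}\label{grow}
 \norm b_{\Lip^N(E_n)}\le Cn^N .
\end{equation}

On the other hand, $b^\eps$ is small on $\Omega_n$. As in \cite{M1}, the
decay comes from the local conservation of mass. Apply \eqref{mass}, after
the rescaling of time, with $\psi=\chi(2^{-n}\jb x)$. Here $\chi$ is smooth,
$0\le\chi\le1$, $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$.
Since $u^\eps$ and
$\eps\nabla u^\eps=(\eps\nabla a^\eps+iv^\eps a^\eps)e^{i\phi^\eps/\eps}$
are bounded in $L^2$, we get
\begin{equation}\label{decay}
 \int_{\Omega_n}|b^\eps(t)|^2dx
 \le\int_{\jb x\ge2^{n-2}}|A^\eps|^2dx+C2^{-n}\le C2^{-\alpha n}
\end{equation}
for $\eps>0$, and by continuity for $\eps=0$.

Interpolating between \eqref{grow} and \eqref{decay} by \eqref{LK}, we find
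\[
 \norm b_{C^{N-1}([0,1];E_n)}\le C\,n^{N-1}2^{-\alpha n/(2N)} .
\]
This is summable in $n$. Hence $\eps\mapsto b^\eps$ is of class $C^{N-1}$ on
$[0,1]$ with values in $C([0,T];L^2)$. Taylor's formula at $\eps=0$ is
\eqref{WKB}, with $\beta_j=\frac1{j!}\pd_\eps^jb^\eps|_{\eps=0}$.

\subsection{General data}
Let a tilde mark the objects built from
$\tilde A^\eps=\sum_{j=0}^N\eps^jA_j$, and choose $R$ in Proposition
\ref{prop} large enough for both families of data. By Proposition
\ref{prop}(1) and \eqref{Gam}, uniformly on $[0,T]$,
\[
 \norm{a^\eps-\tilde a^\eps}_{L^2}
 +\norm{\ell^{-1}(\phi^\eps-\tilde\phi^\eps)}_{L^\infty}=o(\eps^N).
\]
Also, $\ell\,\tilde a^\eps$ is bounded in $L^2$ by \eqref{decay}, since
$|\tilde a^\eps|=|\tilde b^\eps|$. Therefore
\[
 \norm{u^\eps-\tilde u^\eps}_{L^2}
 \le\norm{a^\eps-\tilde a^\eps}_{L^2}
 +\eps^{-1}\norm{(\phi^\eps-\tilde\phi^\eps)\tilde a^\eps}_{L^2}
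 =o(\eps^{N-1}).
\]
So $u^\eps$ has the same expansion \eqref{WKB} as $\tilde u^\eps$. \qed

\appendix
\section{The Poisson term in the plane}\label{app}

\begin{lemma}
For $f\in L^1$, the function $V[f]$ is smooth and
\begin{equation}\label{V}
 \norm{\ell^{-1}V[f]}_{L^\infty}\le C\norm f_{L^1},\qquad
 \norm{\pd^\gamma V[f]}_{L^\infty}\le C_\gamma\norm f_{L^1}
 \quad(\gamma\ne0).
\end{equation}
For $f\in L^1\cap L^3$, the function $P[f]$ is continuous and
\begin{equation}\label{Pb}
 \begin{gathered}
 \norm{\ell^{-1}P[f]}_{L^\infty}+\norm{\nabla P[f]}_{L^\infty}
 \le C\norm f_{L^1\cap L^3},\\
 \norm{\nabla^2P[f]}_{H^k}\le C\norm f_{H^k}\quad(k\ge0).
 \end{gathered}
\end{equation}
For $u\in H^1$,
\begin{equation}\label{hardy}
 \norm{\nabla P[|u|^2]}_{L^\infty}
 \le\tfrac1\pi\norm u_{L^2}\norm{\nabla u}_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Peetre's inequality $\jb{x+y}\le\sqrt2\jb x\jb y$ gives
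$|g(x-y)-g(y)|\le C\ell(x)$, and $\pd^\gamma V[f]=\pd^\gamma g*f$.
This proves \eqref{V}. Since $h\in L^2$, \eqref{split} then gives the
continuity of $P[f]$ and the bound on $\ell^{-1}P[f]$.

By Fubini's theorem, $\nabla P[f]=-\frac1{2\pi}\frac x{|x|^2}*f$, and this
kernel lies in $L^{3/2}+L^\infty$. The operator $f\mapsto\pd_j\pd_lP[f]$ is the
Fourier multiplier with bounded symbol $-\xi_j\xi_l/|\xi|^2$.
This proves \eqref{Pb}.

Finally, $\dv(y/|y|)=1/|y|$ in the plane, so
\[
 \int\frac{|u(y)|^2}{|x-y|}\,dy
 =\int\frac{x-y}{|x-y|}\cdot\nabla|u|^2(y)\,dy
 \le2\norm u_{L^2}\norm{\nabla u}_{L^2},
\]
which gives \eqref{hardy}.
\end{proof}

\end{document}
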